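\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{An Elementary Count of Hamiltonian Cycles\\ in a Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short self-contained proof is given that the number $h_n$ of
Hamiltonian cycles in the Boolean cube $E^n$ satisfies
\[
\tfrac12\,(n/e)^{2^{n-1}}\leq h_n\leq (n!)^{2^n/n}.
\]
These inequalities imply the bounds of Perezhogin and Potapov. The
lower bound for permanents used in earlier proofs is replaced by one
application of the Cauchy--Schwarz inequality in each direction of the
cube. It is also deduced from the same lemmas that
$\ln h_n=2^n(\ln n-1+o(1))$.
\end{abstract}

\section*{Introduction}

The Boolean cube $E^n$ is the graph on $\{0,1\}^n$ in which two vectors
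are joined when they differ in exactly one coordinate. We write $m_n$,
$f_n$ and $h_n$ for the numbers of its perfect matchings, 2-factors and
Hamiltonian cycles.

The study of $h_n$ goes back to Gilbert \cite{Gil}. Perezhogin and
Potapov \cite[Theorem~3]{PP} proved that, for $n\geq3$,
\begin{align}
\ln h_n&\geq
2^{n-1}\left(\ln n-1-\frac4n-\frac{\ln n}{2^{n/2-2}}\right),
\label{low}\\
\ln h_n&\leq
2^n\left(\ln n-1+\frac1{2n}\left(\ln(2\pi n)+\frac1{6n}\right)\right).
\label{up}
\end{align}
They obtain \eqref{up} from Bregman's inequality \cite{Bregman}. For
\eqref{low}, they count perfect matchings and then show that many of
them lie in Hamiltonian cycles. Fink \cite{Fink} proved the conjecture
of Kreweras \cite{Kreweras} that all of them do. This gives
$h_n\geq m_n/2$, and hence the shortest derivation of \eqref{low} known
to us. Feder and Subi \cite{FS} improved the lower bound for large $n$
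to
\[
h_n\geq\left((1-o(1))\,\frac{n\log2}{e\log\log n}\right)^{2^n}.
\]

The difficult ingredient in these works is the estimate
$m_n\geq(n/e)^{2^{n-1}}$. It is taken either from the van der Waerden
conjecture, proved by Egorychev \cite{Egorychev} and Falikman
\cite{Falikman}, or from Schrijver's inequality \cite{Schrijver}. Later
proofs of these theorems use stable polynomials \cite{Gurvits} or
2-lifts and graph limits \cite{Csikvari}.

We show that for the cube this ingredient can be removed. In a random
subgraph of $E^n$, the probability that all vertices have degree $1$ is
at least the product of the probabilities for the individual vertices.
This follows in a few lines from the mirror symmetry of the cube
(Lemma~\ref{reflect}), and it gives exactly Schrijver's bound for $m_n$.
The same lemma counts 2-factors directly. Iterating the Cauchy--Schwarz
inequality over reflections is a known device: it underlies the
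chessboard estimates of statistical mechanics \cite{FILS}, including
those for dimers \cite{Taggi}, and a related argument gives Sidorenko's
inequality for cubes \cite{Hatami}. We have not seen it applied to the
present problem.

The other two steps are short and are not new. Lemma~\ref{upper} is a
case of Bregman's inequality, proved by the random ordering method of
Radhakrishnan \cite{Rad}. Lemma~\ref{pairing} and its proof are due to
Fink \cite{Fink}. Both are proved in full below, so that our derivation
of \eqref{low} and \eqref{up} uses only the inequalities of
Cauchy--Schwarz and Jensen and Stirling's formula.

This derivation is complete at the end of Section~3. Section~4 is a
supplement, in which the same lemmas yield
\[
\ln h_n=2^n(\ln n-1+o(1)),\qquad n\to\infty.
\]
To our knowledge, this formula is new.

\section{Preliminaries}

An \emph{$r$-factor} is a spanning subgraph with all degrees equal to
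$r$; thus a perfect matching is a 1-factor. A \emph{$j$-face} of $E^n$
is a copy of $E^j$ obtained by fixing $n-j$ coordinates. A vertex is
\emph{even} or \emph{odd} according to the sum of its coordinates. Every
edge joins an even vertex to an odd one, so every 2-factor splits into
two perfect matchings. Hence
\begin{equation}
h_n\leq f_n\leq m_n^2.
\label{chain}
\end{equation}

A \emph{pairing} of a set is a partition of it into pairs. We regard the
pairs of a pairing of the vertices of $E^n$ as additional edges. They
need not be edges of the cube, and if a pair coincides with an edge of
the cube, the two are treated as parallel edges.

We use Stirling's formula in the form
\begin{equation}
n!\leq(n/e)^n\sqrt{2\pi n}\,e^{1/(12n)},
\label{stirling}
\end{equation}
and the following consequence of $1+t\leq e^t$:
\begin{equation}
\left(1-\frac rn\right)^{n-r}
=\left(1+\frac r{n-r}\right)^{-(n-r)}\geq e^{-r},
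\qquad 0<r<n.
\label{exp}
\end{equation}

\section{Bounds for the Number of Perfect Matchings and 2-Factors in
$E^n$}

\begin{lemma}\label{reflect}
Let $0<r<n$ and $0<p<1$. The number $a$ of $r$-factors in $E^n$
satisfies
\[
a\geq\left(\binom nr^{2}p^r(1-p)^{n-r}\right)^{2^{n-1}}.
\]
\end{lemma}

\begin{proof}
Keep each edge of $E^n$ independently with probability $p$. Call a face
\emph{good} if each of its vertices lies on exactly $r$ kept edges of
$E^n$. By symmetry, all $j$-faces are good with the same probability
$q_j$.

Split a $(j+1)$-face into two $j$-faces, and condition on which of the
edges between them are kept. No other edge meets both halves, so the
events that the halves are good become independent. The reflection that
exchanges the halves maps each edge between them to itself, so these
events have the same conditional probability $X$. Therefore
\[
q_{j+1}=\mathbf E\,X^2\geq(\mathbf E\,X)^2=q_j^2,
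\]
and $q_n\geq q_0^{2^n}$. It remains to substitute
\[
q_0=\binom nr p^r(1-p)^{n-r},\qquad
q_n=a\left(p^r(1-p)^{n-r}\right)^{2^{n-1}}.\qedhere
\]
\end{proof}

\begin{lemma}[Bregman]\label{upper}
For $n\geq1$, we have $m_n\leq(n!)^{2^{n-1}/n}$.
\end{lemma}

\begin{proof}
Order the even vertices uniformly at random. Let each in turn choose a
uniformly random neighbor among those not yet chosen, and stop if there
is none. Given the order, a fixed perfect matching $M$ is produced with
probability $\prod_x1/t_x$, where $x$ runs over the even vertices and
$t_x$ counts the neighbors of $x$ whose partners in $M$ do not precede
$x$. The partners of the neighbors of $x$ are $n$ distinct vertices, one
of which is $x$. Hence $t_x$ is uniform on $\{1,\ldots,n\}$. By Jensen's
inequality, $M$ is produced with probability at least
\[
\exp\Bigl(-\sum_x\mathbf E\ln t_x\Bigr)=(n!)^{-2^{n-1}/n}.
\]
The sum of these probabilities over all $M$ is at most $1$.
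\end{proof}

\begin{theorem}\label{factors}
For $n\geq2$,
\[
\left(\frac ne\right)^{2^{n-1}}\leq m_n\leq(n!)^{2^{n-1}/n},
\qquad
\left(\frac{n-1}e\right)^{2^n}\leq f_n\leq(n!)^{2^n/n}.
\]
\end{theorem}

\begin{proof}
For the lower bounds, apply Lemma~\ref{reflect} with $r=1,2$ and
$p=r/n$, and use \eqref{exp}. The remaining case $r=n=2$ is trivial,
since $f_2=1$. The upper bounds are given by Lemma~\ref{upper} and
\eqref{chain}.
\end{proof}

In view of \eqref{stirling}, this contains Theorems~1 and~2 of
\cite{PP}.

\section{Bounds for the Number of Hamiltonian Cycles in $E^n$}

\begin{lemma}[Fink]\label{pairing}
For every pairing $P$ of the vertices of $E^n$, $n\geq1$, there is a
perfect matching $R$ in $E^n$ such that $P\cup R$ is a single cycle.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the cycle consists of two parallel
edges. For $n\geq2$, split $E^n$ into $(n-1)$-faces $\Gamma_0$ and
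$\Gamma_1$ that separate some pair of $P$. The set $S$ of vertices of
$\Gamma_0$ paired with vertices of $\Gamma_1$ is nonempty and has even
size. Add an arbitrary pairing of $S$ to the pairs of $P$ inside
$\Gamma_0$. By induction, a perfect matching $R_0$ in $\Gamma_0$
completes this pairing to a single cycle.

Removing the added pairs breaks this cycle into paths whose set of ends
is $S$. Hence $P\cup R_0$ consists of disjoint paths that cover $E^n$
and whose ends are exactly the vertices of $\Gamma_1$. Pair the two ends
of each path. By induction, a perfect matching $R_1$ in $\Gamma_1$
completes this pairing to a single cycle. Replacing each pair by its
path shows that $R=R_0\cup R_1$ is as required.
\end{proof}

In particular, for $n\geq2$ every perfect matching in $E^n$ lies in a
Hamiltonian cycle, which includes Theorem~4 of \cite{PP}.

\begin{theorem}\label{main}
For $n\geq2$,
\[
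\frac12\left(\frac ne\right)^{2^{n-1}}\leq h_n\leq(n!)^{2^n/n}.
\]
Consequently, \eqref{low} and \eqref{up} hold.
\end{theorem}

\begin{proof}
A Hamiltonian cycle contains exactly two perfect matchings, so
Lemma~\ref{pairing} gives $m_n/2\leq h_n\leq f_n$. Now apply
Theorem~\ref{factors}. Taking logarithms, we get \eqref{low} because
$\ln2\leq2^{n-1}\cdot4/n$, and \eqref{up} by \eqref{stirling}.
\end{proof}

\section{The Asymptotics of $\ln h_n$}

To close the gap in Theorem~\ref{main}, we start from 2-factors rather
than perfect matchings. We cut their cycles into paths, link the paths
across parallel faces, and close them up by Lemma~\ref{pairing}. The
idea of discarding 2-factors with many cycles is taken from \cite{PP}.
Product decompositions of the cube are used for this problem in
\cite{FS}. Filling parallel faces with configurations that share one
exceptional set of vertices is a device used for subcube partitions in
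\cite[Lemma~2.3]{GKW}.

For a set $S$ of vertices of $E^d$, consider the partitions of $E^d$
into vertex-disjoint paths such that each path has one even and one odd
end, and the set of all ends is $S$. Let $g(S)$ be their number, and put
$g_d=\max_Sg(S)$.

\begin{claim}\label{ends}
As $d\to\infty$, we have $\ln g_d\geq2^d(\ln d-1-o(1))$.
\end{claim}

\begin{proof}
Put $N=2^d$. Deleting one edge from each cycle of a 2-factor gives a
partition of the above kind, and joining the ends of each path restores
the 2-factor. By Theorem~\ref{factors},
\begin{equation}
\sum_Sg(S)\geq f_d\geq\left(\frac{d-1}e\right)^N.
\label{sum}
\end{equation}
Direct each path toward its odd end. Given $S$, the partition is
determined by the successors of the $N-|S|/2$ vertices that are not odd
ends. Thus $g(S)\leq d^{N-|S|/2}$.

Let $d$ be large and $\varepsilon=4/\ln d$. The sets with
$|S|>\varepsilon N$ contribute at most
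\[
2^Nd^{N-\varepsilon N/2}=\left(\frac2e\cdot\frac de\right)^N
\]
to the sum in \eqref{sum}. Since $2<e$, this is less than half of the
right-hand side of \eqref{sum}. The number of the other sets is at most
$(e/\varepsilon)^{\varepsilon N}=e^{o(N)}$, so one of them has
$g(S)\geq(d/e)^Ne^{-o(N)}$.
\end{proof}

\begin{claim}\label{stack}
For $d,k\geq2$, we have $h_{d+k}\geq g_d^{\,2^k-2}$.
\end{claim}

\begin{proof}
Choose $S$ with $g(S)=g_d$, and let $A$ and $B$ be its sets of even and
odd vertices. Put $L=2^k$, and let $y_0,\ldots,y_{L-1}$ be a Hamiltonian
cycle in $E^k$. The faces $\Gamma_i=E^d\times\{y_i\}$ partition the
vertices of $E^{d+k}$. Since $y_0$ and $y_{L-1}$ are adjacent,
$\Gamma_0$ and $\Gamma_{L-1}$ together span a $(d+1)$-face $\Gamma$.

In each of $\Gamma_1,\ldots,\Gamma_{L-2}$, place any one of the $g_d$
partitions with set of ends $S$. For $0\leq i\leq L-2$, join $(x,y_i)$
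to $(x,y_{i+1})$ for all $x\in A$ if $i$ is even, and for all $x\in B$
if $i$ is odd. Each path in $\Gamma_i$ is now attached by one end to
$\Gamma_{i-1}$ and by the other to $\Gamma_{i+1}$. As $L-2$ is even, we
obtain disjoint paths that run from $A\times\{y_0\}$ to
$A\times\{y_{L-1}\}$ and cover $\Gamma_1,\ldots,\Gamma_{L-2}$. Finally,
join $(x,y_0)$ to $(x,y_{L-1})$ for every $x\notin A$.

The cube $E^{d+k}$ is now partitioned into paths whose ends are exactly
the vertices of $\Gamma$. Apply Lemma~\ref{pairing} in $\Gamma$ to the
pairing formed by the two ends of each path. The resulting perfect
matching of $\Gamma$ joins the paths into a Hamiltonian cycle in
$E^{d+k}$. For $1\leq i\leq L-2$, the edges of this cycle inside
$\Gamma_i$ are exactly those of the partition placed there. Hence the
$g_d^{L-2}$ choices give distinct cycles.
\end{proof}

\begin{theorem}
As $n\to\infty$,
\[
\ln h_n=2^n(\ln n-1+o(1)).
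\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{up}. For the lower bound, take
$k=\lceil\log_2n\rceil$ and $d=n-k$. Then $\ln d=\ln n-o(1)$ and
$2^{1-k}\ln n\to0$, so Claims~\ref{ends} and~\ref{stack} give
\[
\ln h_n\geq2^n(1-2^{1-k})(\ln d-1-o(1))=2^n(\ln n-1-o(1)).\qedhere
\]
\end{proof}

\end{document}
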